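# The singularity spectrum of Itô semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral, Fournier, Jaffard and Seuret computed the random singularity spectrum of an increasing Markov process. Yang extended their result to jump SDEs with Lipschitz, non-degenerate coefficients. We prove the formula for Itô semimartingales in $\mathbb R^d$. With a non-degenerate diffusion part, the coefficients and the jump index need only be measurable. Without one, we need no Lipschitz condition on the jumps, and we find the optimal regularity of the drift. We also compute the dimension of the set of times with an exactly prescribed local modulus of continuity. Finally, we determine the spectrum of stable-driven SDEs with a degenerate diffusion coefficient. It contains an affine piece that does not pass through the origin, and its support can be disconnected.

## 1. Introduction

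For a càdlàg path $X$ in $\mathbb R^d$, the Hölder exponent $h_X(t)$ is the supremum of the $g\ge0$ such that $|X_s-P(s)|\le C|s-t|^g$ near $t$, for some polynomial $P$ and constant $C$. Put
$$E(h)=\{t>0:h_X(t)=h\},\qquad D(I,h)=\dim(E(h)\cap I).$$
Here $\dim$ is Hausdorff dimension, and $\dim\emptyset=\sup\emptyset=-\infty$. We write $|A|$ for Lebesgue measure.

### 1.1 Known results

Jaffard [13] proved that a Lévy process with Blumenthal–Getoor index $\beta\in(0,2)$ and no Gaussian part has $D(I,h)=\beta h$ for $h\le1/\beta$. Balança [1] included $\beta=2$. Durand [8] computed Hausdorff measures of $E(h)$ and studied the times at which a given function fails to be a modulus of continuity.

Barral, Fournier, Jaffard and Seuret [2] considered the increasing process $M$ with jump kernel $\gamma(y)u^{-1-\gamma(y)}\mathbf 1_{(0,1]}(u)\,du$, where $\gamma$ is Lipschitz, strictly increasing and valued in $[\varepsilon,1-\varepsilon]$. They proved
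$$D(I,h)=\sup\{h\gamma(M_t):t\in I,\ h\gamma(M_t)<1\}.\tag{1.1}$$

The most general extension I know of is due to Yang [18]. It concerns one-dimensional SDEs with diffusion coefficient $\sigma$, drift $b$ and jump coefficient $G(x,z)$, under these assumptions:

- $\sigma$ and $b$ are locally Lipschitz, and $\sigma$ is either identically zero or bounded away from zero;
- $G$ is odd in $z$ and asymptotically stable-like of index $\beta(x)$, and $\log|G(x,z)|/\log|z|$ is locally Lipschitz in $x$, uniformly in $z$;
- if $\sigma\equiv0$, the drift is $C^k$ with $k\ge\sup 1/\beta$.

Yang's thesis treats multidimensional versions of such equations (see [18, §1.4]). Particular models with variable jump rate appear in [15, 17]. In [18, §1.4] degenerate coefficients and variable jump rates are left open, with continuous-state branching processes and positive self-similar Markov processes named as examples.

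### 1.2 Setting

Let $X$ be any Itô semimartingale in $\mathbb R^d$ (see [11]):
$$X_t=X_0+\int_0^tb_s\,ds+X^c_t+\int_0^t\!\!\int_{|x|\le1}x\,(\mu-\nu)(ds,dx)+\int_0^t\!\!\int_{|x|>1}x\,\mu(ds,dx).$$
Here $\mu$ is the jump measure, $\nu=ds\,K_s(dx)$ is its compensator with $K$ predictable, and $X^c$ is a continuous local martingale with $\operatorname{tr}\langle X^c\rangle_t=\int_0^tc_s\,ds$. Put
$$\bar K_t(u)=K_t(|x|>u),\qquad \beta_t=\inf\Big\{p>0:\int(|x|\wedge1)^pK_t(dx)<\infty\Big\},\qquad \beta(I)=\operatorname*{ess\,sup}_{t\in I}\beta_t .$$
When $\beta_t<1$, the true drift is $b^0_t=b_t-\int_{|x|\le1}x\,K_t(dx)$.

Let $\mathcal J$ be the set of jump times, and define the jump exponent
$$H(t)=\sup\{g\ge0:\ |\Delta X_s|\le C|s-t|^g\text{ near }t\text{, for some }C\}.$$
It is immediate that $h_X\le H$ (cf. [12]), and $H=0$ on $\mathcal J$.

A bounded open interval $I\subset(0,\infty)$ is **tame** if, for every $\varepsilon>0$,
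$$\operatorname*{ess\,sup}_{t\in I}\Big(|b_t|+c_t+\int(|x|\wedge1)^{(\beta_t+\varepsilon)\wedge2}K_t(dx)\Big)<\infty .$$
This is a pathwise boundedness condition and involves no continuity. For tame $I$, put

- $\kappa(I)=\infty$ if $\beta(I)<1$ and $c=0$, $b^0=0$ a.e. on $I$;
- $\kappa(I)=1$ in the other cases where $c=0$ a.e. on $I$;
- $\kappa(I)=1/2$ otherwise.

A **modulus of index** $h>0$ is an increasing homeomorphism $w$ of $[0,\infty)$ with $w(\lambda r)/w(r)\to\lambda^h$ as $r\to0$, for all $\lambda>0$. In particular $w(r)=r^{h+o(1)}$. Put
$$F_w=\Big\{t>0:\ \limsup_{s\to t}\frac{|X_s-X_t|}{w(|s-t|)}=1\Big\}.$$

### 1.3 Results

**Theorem 1.** *Almost surely, the following holds for every tame interval $I$ with $\beta(I)>0$.*

*(a) If $0\le h<\min(\kappa(I),1/\beta(I))$, then $D(I,h)=h\beta(I)$. If moreover $h>0$, then for every modulus $w$ of index $h$,*
$$\dim(F_w\cap I)=h\beta(I),$$
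*and both $E(h)\cap I$ and $F_w\cap I$ have packing dimension $1$.*

*(b) If $\operatorname{ess\,inf}_Ic>0$, then $h_X=\min(H,1/2)$ on $I$. Moreover $D(I,1/2)=1$, and $D(I,h)=-\infty$ for $h>1/2$.*

For example, all bounded intervals are tame for any solution of the martingale problem with bounded measurable drift and diffusion matrix and jump kernel $n(x,z)|z|^{-d-\alpha(x)}dz$. Here $n$ is measurable and lies between two positive constants, and $\alpha$ is measurable with values in a compact subset of $(0,2)$.

To go beyond $1/\beta(I)$ we localize. For $t$ in a tame interval, let $\beta^*(t)=\inf_V\beta(V)$, the infimum being over open intervals $V\ni t$. Write $\beta=\beta^*(t)$ and $R_s=|s-t|+|X_s-X_t|$. Call $t$ **good** if $t\notin\mathcal J$, $\beta>0$, and the following hold.

- **(G1)** For each $a<\beta$, some neighbourhood $V$ of $t$ satisfies $\operatorname{ess\,inf}_{s\in V}\bar K_s(u)\ge u^{-a}$ along a sequence $u\to0$.
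- **(G2)** $\sqrt{c_s}\le CR_s^{\chi}$ for a.e. $s$ near $t$, where $\chi=(1/\beta-1/2)\max(1,\beta)$.
- **(G3)** If $\beta<1$, there is a polynomial map $P$ with $|b^0_s-P(s,X_s)|\le CR_s^{1/\beta-1}$ for a.e. $s$ near $t$.

**Theorem 2.** *Almost surely, the following holds.*

*(a) At every good time, $h_X(t)=H(t)\le1/\beta^*(t)$. Equality holds at Lebesgue-a.e. good time.*

*(b) Let $I$ be an open interval whose set $N$ of non-good times is countable. For $h>0$ put*
$$S(I,h)=\sup\{h\beta^*(t):t\in I\setminus N,\ h\beta^*(t)<1\},\qquad L_h=\{t\in I\setminus N:h\beta^*(t)=1\}.$$
*Then*
$$D(I,h)=\max\big\{S(I,h),\ \dim\big(E(h)\cap(L_h\cup N)\big)\big\}.\tag{1.2}$$
*In particular, $D(I,h)=S(I,h)$ unless $h\in h_X(N)$ or $1/h$ is a local minimum value of $\beta^*$ on $I\setminus N$. This excludes only countably many $h$. Also $D(I,h)=1$ whenever $|L_h|>0$.*

**Corollary 3.** *Let $O\subset\mathbb R^d$ be open, and let $\zeta$ be the supremum of the exit times of $X$ from compact subsets of $O$. Suppose that up to each such exit time $X$ has Borel characteristics $b(X_{t-})$, $c(X_{t-})$, $K(X_{t-},\cdot)$, with $|b|+c+\int(|z|\wedge1)^2K(\cdot,dz)$ locally bounded. Suppose that each $x\in O$ has a number $\beta(x)>0$ such that, for each $\varepsilon>0$, some neighbourhood $V$ of $x$ satisfies*
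$$\begin{aligned}&\sup_{y\in V}\bar K(y,u)\le u^{-\beta(x)-\varepsilon}&&\text{for all small }u,\\ &\inf_{y\in V}\bar K(y,u)\ge u^{-\beta(x)+\varepsilon}&&\text{along a sequence }u\to0.\end{aligned}\tag{1.3}$$
*Then every bounded open interval with closure in $[0,\zeta)$ is tame, with $\beta(I)=\sup_{t\in I}\beta(X_t)$.*

*If also $c\equiv0$, and $b^0$ is pointwise $C^{1/\beta(x)-1}$ at each $x$ with $\beta(x)<1$, then every continuity time in $(0,\zeta)$ is good, with $\beta^*(t)=\beta(X_t)$.*

**Theorem 4.** *Let $B$ be a Brownian motion and $Z$ a symmetric $\alpha$-stable Lévy process in the same filtration, with $1<\alpha<2$. Let $X$ be a real solution of*
$$dX_t=\sigma(X_{t-})\,dB_t+\varphi(X_{t-})\,dZ_t,\qquad X_0=x_0.$$
*Assume that $\sigma$ is locally Lipschitz with at most countably many zeros, and that $\varphi$ is Borel with $\varphi$ and $1/\varphi$ locally bounded. Almost surely, for every open interval $I\subset(0,\infty)$ containing a time at which $\sigma(X_t)=0$,*
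$$D(I,h)=\begin{cases}\alpha h&\text{if }0\le h<1/2,\\ 1&\text{if }h=1/2,\\ \alpha h-1/\alpha&\text{if }h>1/2\text{ and }\alpha^{-2}\le h\le\alpha^{-1},\\ -\infty&\text{otherwise.}\end{cases}$$

### 1.4 What is new

1. Theorem 1 extends Yang's main theorem, the case $\sigma\ne0$, from Lipschitz to measurable coefficients. It allows a discontinuous index and any dimension, and needs neither symmetry nor the Markov property.

2. The result on $F_w$ prescribes the modulus of continuity together with its constant, simultaneously for all $w$. As far as I know, it is new even for Lévy processes.

3. Theorem 2 contains (1.1) for all $h$, since there $N=\mathcal J\cap I$ and $\beta^*$ has no local minima. Yang's assumptions, with his $\beta(x)$ the Blumenthal–Getoor index, give $|G(y,z)|=|G(x,z)|^{1+O(|x-y|)}$ for small $z$, and hence imply (1.3). We require a full derivative less of the drift, and our exponent is optimal (§6).

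4. Corollary 3 covers the two classes named in [18, §1.4]. For a continuous-state branching process, $K(x,\cdot)=x\Pi$. For a positive self-similar Markov process, $K(x,\cdot)$ is a power of $x$ times the image of a Lévy measure $\Pi$ under $z\mapsto x(e^z-1)$. In both cases $c$ and $b^0$ are multiples of powers of $x$. So if $\Pi$ has index $\beta>0$, then until reaching $0$ or $\infty$ these processes have the spectrum of a Lévy process of index $\beta$, with or without a Gaussian part according as $c\not\equiv0$ or $c\equiv0$.

5. Theorem 4 exhibits a shape of spectrum that does not occur in [2, 13, 18]. For $\alpha<\sqrt2$ its support is disconnected.

For a merely measurable index and no diffusion part, I do not determine the spectrum beyond the range in Theorem 1(a). At the exceptional values in Theorem 2, the second term of (1.2) can be any number in $[0,1]$ (§6).

The main new step is Proposition 8. It replaces the localized ubiquity theorem of Barral and Seuret [3], used in [2, 18], and needs no Poisson structure. Its Vitali–Cantor scheme follows the mass transference principle [4], and prescribing an exact rate of approximation is in the spirit of Bugeaud [6]. The truncation of jumps scale by scale in §2 follows [1, 13, 18].

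## 2. Probabilistic estimates

Throughout, $C$ denotes a finite constant that may change from line to line and may depend on the path. We use three standard facts.

First, let $\mathcal N$ count the jumps $(s,\Delta X_s)$ in a predictable subset of $(0,T]\times\{|x|>u\}$, and let $\Lambda$ be the $\nu$-measure of that subset. For $z\ge0$, the corresponding process $z^{\mathcal N_t}e^{(1-z)\Lambda_t}$ is a nonnegative local martingale. Taking $z=0$, and then $z=1/a$ with $a\le1$, gives respectively
$$\mathbb P(\mathcal N=0,\ \Lambda\ge a)\le e^{-a},\qquad \mathbb P(\mathcal N\ge k,\ \Lambda\le a)\le e\,a^k.\tag{2.1}$$

Second, a real local martingale $M$ with $M_0=0$ and jumps bounded by $u$ satisfies Bernstein's inequality [10]:
$$\mathbb P\Big(\sup_{t\le T}|M_t|\ge x,\ \langle M\rangle_T\le v\Big)\le2\exp\Big(-\frac{x^2}{2(v+ux)}\Big).\tag{2.2}$$

Third, apply the Dambis–Dubins–Schwarz theorem to each coordinate of $X^c$. Almost surely, for each $\varepsilon\in(0,1/2)$ and on each bounded interval,
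$$|X^c_s-X^c_t|\le C\Big|\int_t^sc_v\,dv\Big|^{1/2-\varepsilon}.\tag{2.3}$$

On a tame interval $I$, put $Y=X-X^c$ if $\beta(I)\ge1$. If $\beta(I)<1$, then $b^0$ is essentially bounded on $I$, and we put $Y=X-X^c-\int b^0ds$.

**Lemma 5.** *Almost surely, for every tame $I$, compact interval $I_0\subset I$ and $0<q<1/\beta(I)$, there is $C$ such that for all small $r$:*

*(i) every interval $(t,t+r]$ meeting $I_0$ contains at most $C$ jumps larger than $r^q$;*

*(ii) for every such interval, $Y_{t+r}-Y_t$ differs from the sum of these jumps by at most $Cr^q$.*

*Moreover:*

*(iii) if $\xi>2q\beta(I)-1$ and $r$ is small, the set of $t\in I_0$ for which $[t-r,t+r]$ contains two jumps larger than $r^q$ is covered by at most $r^{-\xi}$ intervals of length $12r$.*

*Proof.* A *window* of generation $n$ is an interval $W=(i2^{-n},(i+2)2^{-n}]$ with $0\le i\le n2^n$. Fix rationals $g,\eta>0$ and put $u=2^{-ng}$. Let $\mathcal N(W)$ be the number of jumps larger than $u$ in $W$, and put
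$$\Lambda(W)=\int_W\bar K_s(u)\,ds,\qquad V(W)=\int_W\int_{|x|\le u}|x|^2K_s(dx)\,ds,\qquad M^u=\int\!\!\int_{|x|\le u}x\,(\mu-\nu).$$
By (2.1), (2.2) and Borel–Cantelli, almost surely for large $n$:

- every window with $\Lambda(W)\le2^{-n\eta}$ has $\mathcal N(W)\le2/\eta$;
- on every window with $V(W)\le u^2$, the oscillation of $M^u$ is at most $8dnu$;
- at most $n^32^{n(1-2\eta)}$ windows have both $\Lambda(W)\le2^{-n\eta}$ and $\mathcal N(W)\ge2$.

For the second item, take $x=4nu$ in (2.2). For the third, apply Markov's inequality to the number of such windows. These events do not depend on $I$, and we intersect them over all $g,\eta$.

Now fix $I,I_0,q$, and choose a rational $g\in(q,1/\beta(I))$. If $\beta(I)=2$, put $p=2$. Otherwise choose $p\in(\beta(I),2)$ with $pg<1$, and with $p<1$ if $\beta(I)<1$. By tameness, $\int(|x|\wedge1)^pK_s(dx)\le C$ a.e. on $I$. Choose a rational $\eta\in(0,1-pg)$. For large $n$, all windows $W\subset I$ satisfy
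$$\Lambda(W)\le C2^{-n}u^{-p}\le2^{-n\eta},\qquad V(W)\le C2^{-n}u^{2-p}\le u^2.$$

On a subinterval of such a window, subtract from the increment of $Y$ the increment of $M^u$ and the jumps larger than $u$. What remains is the time integral of
$$b_s-\int_{u<|x|\le1}x\,K_s(dx)\quad\text{if }\beta(I)\ge1,\qquad\qquad \int_{|x|\le u}x\,K_s(dx)\quad\text{if }\beta(I)<1 .$$
In both cases this integral is $O(2^{-n}u^{1-p})=O(u)$.

Take $2^{-n-1}<r\le2^{-n}$. Then $(t,t+r]$ lies in a window contained in $I$, and $nu\le r^q$. This gives (i). It also gives (ii), because the jumps with size in $(u,r^q]$ are bounded in number.

For (iii), take $2^{-n-1}<3r\le2^{-n}$ and use the third item. The parameters can be chosen so that $1-2\eta$ is arbitrarily close to $2q\beta(I)-1$. ∎

We record two consequences for tame $I$. By (i) and (ii),
$$|Y_s-Y_t|=O(|s-t|^g)\quad\text{as }s\to t,\qquad\text{for }t\in I\text{ and }g<\min(H(t),1/\beta(I)).\tag{2.4}$$
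By (i), $\sum_{v\in I_0}|\Delta X_v|^p<\infty$ for all $p>\beta(I)$. If $t\notin\mathcal J$ and $H(t)<g$, then $|t-v|\le|\Delta X_v|^{1/g}$ for infinitely many jump times $v$ near $t$. The resulting covers give
$$\dim\{t\in I:H(t)\le h\}\le h\beta(I)\qquad\text{for all }h\ge0.\tag{2.5}$$

**Lemma 6.** *(i) Let $a>0$, and let $A\subset\{t:\beta_t>a\}$ be predictable. Almost surely, for a.e. $t\in A$ there are jump times $s\in A$ arbitrarily close to $t$ with $|s-t|\le|\Delta X_s|^a$.*

*(ii) Almost surely, $H(t)\le1/\beta^*(t)$ at every good time $t$.*

*Proof.* Put $u_n=2^{-n/a}$. For any predictable $A$, (2.1) and Borel–Cantelli show that almost surely, for large $n$:

$(*)$ every dyadic interval $Q\subset(0,n]$ of length $2^{-n}$ with $\int_{Q\cap A}\bar K_s(u_n)\,ds\ge n$ contains a time $s\in A$ with $|\Delta X_s|>u_n$.

Such a time satisfies $|s-t|\le|\Delta X_s|^a$ for all $t\in Q$.

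(i) Let $A_n=\{s\in A:\bar K_s(u_n)\ge n^42^n\}$. Since $\beta_t>a$ on $A$, every $t\in A$ lies in infinitely many $A_n$. The sets $Q\cap A_n$ of measure less than $n^{-3}2^{-n}$ have total measure at most $n^{-2}$, which is summable. So a.e. $t\in A$ lies, for infinitely many $n$, in some $Q$ with $|Q\cap A_n|\ge n^{-3}2^{-n}$. Then $(*)$ applies to $Q$.

(ii) Use $(*)$ with $A=(0,\infty)$ and all rational $a$. Let $a<a'<\beta^*(t)$. By (G1) there are arbitrarily small $u$ with $\bar K_s(u)\ge u^{-a'}$ a.e. in a fixed neighbourhood of $t$. If $u_n\le u<u_{n-1}$, then $\bar K_s(u_n)\ge2^{(n-1)a'/a}\ge n2^n$ there. So $(*)$ applies to the dyadic interval containing $t$ for infinitely many $n$, and $H(t)\le1/a$. ∎

**Lemma 7.** *Almost surely, $h_X\le1/2$ on every tame interval on which $\operatorname{ess\,inf}c>0$.*

*Proof.* Fix an integer $k\ge1$ and a rational $g\in(1/2,1)$. Let $\Gamma$ be the set of times at which $c\ge1/k$, $|b|\le k$ and $\int(|x|\wedge1)^2K(dx)\le k$. For $r=2^{-n}$, $u=r^g$ and $a\ge0$, put
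$$T=\inf\{s>a:\ |X_s-X_a|>u\ \text{ or }\ |[a,s]\setminus\Gamma|>0\}.$$
Let $\varepsilon=1/(9k^2)$. For $a\le s\le T$, put $U_s=2-\varepsilon|X_s-X_a|^2/u^2$ if $(a,s]$ contains no jump larger than $2u$, and $U_s=0$ otherwise. Then $1\le U\le2$ before $T$, and $U_T\ge0$.

By Cauchy–Schwarz, $\int_{2u<|x|\le1}|x|K_s(dx)\le(k\bar K_s(2u))^{1/2}$ on $\Gamma$. So by Itô's formula the drift of $U$ is at most
$$\frac{2\varepsilon}{u}\Big(k+\sqrt{k\bar K_s(2u)}\Big)-\frac{\varepsilon}{ku^2}-\bar K_s(2u)\ \le\ \frac{2\varepsilon k}{u}+\frac{\varepsilon^2k-\varepsilon/k}{u^2}\ \le\ -\frac{2\lambda}{u^2},$$
where $\lambda=\varepsilon/(4k)$ and $n$ is large. Hence $U_se^{\lambda(s-a)/u^2}$, stopped at $T$, is a nonnegative supermartingale. Therefore $\mathbb P(T>a+r)\le2\exp(-\lambda r^{1-2g})$.

By Borel–Cantelli, almost surely $T\le a+r$ for all large $n$ and all $a\in2^{-n}\mathbb N\cap[0,n]$. Suppose that $\Gamma$ has full measure near $t$ and that $h_X(t)>g$. Then $|X_s-X_t|=o(|s-t|^g)$, so the grid point $a$ nearest to $t$ has $T>a+r$ for all large $n$. This is a contradiction. ∎

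## 3. Exact approximation by jump times

For a modulus $w$, let $G_w$ be the set of $t\notin\mathcal J$ for which there are jump times $s_k\downarrow t$ such that
$$\frac{s_{k+1}-t}{s_k-t}\to0,\qquad \frac{|\Delta X_{s_k}|}{w(s_k-t)}\to1,\qquad \frac{|\Delta X_v|}{w(|v-t|)}\to0\ \text{ as }v\to t,\ v\notin\{s_k\}.\tag{3.1}$$
If $w$ has index $h$, then $H=h$ on $G_w$.

**Proposition 8.** *Almost surely, for every tame $I$ with $\beta(I)>0$ and every modulus $w$ of index $h<1/\beta(I)$, the set $G_w\cap I$ has Hausdorff dimension $h\beta(I)$ and packing dimension $1$.*

*Proof.* The upper bound is (2.5). For rational $a>0$ and integers $j,k\ge1$, put $A=\{t:\beta_t>a\}$ and
$$A_{k,j}=\{s\in A:\ |[s-r,s]\setminus A|\le r/(8k)\text{ for all }r\le1/j\}.$$
These sets are predictable, because rational $r$ suffice and $s\mapsto|[s-r,s]\setminus A|$ is continuous and adapted. By Lebesgue's density theorem, $\bigcup_jA_{k,j}$ has full measure in $A$ for each $k$. We work on the event where Lemma 5 holds and Lemma 6(i) holds for all these sets. The rest of the proof is deterministic.

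Fix $I$ and $w$. Choose $\tau\in(h\beta(I),1)$ so close to $h\beta(I)$ that $(1-\eta)\tau<h\beta(I)$, where $\eta=(1-\tau)/4$. Then choose $\theta$ and a rational $a<\beta(I)$ with
$$(1-\eta)\tau<\theta<ha .$$
We may take $\theta$ arbitrarily close to $h\beta(I)$. Note that $\theta<\tau<1-\eta$.

Fix a compact interval $I_0\subset I$ with $|A\cap I_0|>0$. From now on, jump times are those in $I_0$, and $m_v=w^{-1}(|\Delta X_v|)$.

**Step 1: sums of radii.** Take $\tau'\in(h\beta(I),\tau)$, and apply Lemma 5(i) with $q\in(h/\tau',1/\beta(I))$. For small $\delta$, an interval of length $\delta^{\tau'}$ contains at most $C$ jump times with $m_v>\delta$. So any interval $U$ contains at most $C(1+|U|\delta^{-\tau'})$ of them. Summing over dyadic ranges of $m_v$ gives, for small $\delta$,
$$\sum_vm_v^\tau<\infty,\qquad \sum_{v\in U,\ m_v\le\delta}m_v\le C(\delta+|U|\delta^{1-\tau}).\tag{3.2}$$

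**Step 2: isolated jumps.** Call a jump time $s$ *isolated* if no other jump time $v$ satisfies both $m_v>m_s^{1+\eta}$ and $|v-s|\le m_s^{1-\eta}$.

Let $s$ be non-isolated with $\delta/2<m_s\le\delta$, where $\delta$ is small, and put $r=\delta^{1-\eta}$. Then $[s-r,s+r]$ contains two jumps larger than
$$w\big((\delta/2)^{1+\eta}\big)\ge r^q,\qquad\text{where}\quad q=\frac{\tau(1+\eta)}{\beta(I)(1-\eta)}<\frac1{\beta(I)}.$$
Since $1-\tau=4\eta$, we have
$$(1-\eta)(2q\beta(I)-1)=2\tau(1+\eta)-(1-\eta)=(1-\eta)\tau-3\eta(1-\tau)<\theta .$$
By Lemma 5(iii), for some $\varepsilon>0$ these times $s$ are covered by at most $\delta^{\varepsilon-\theta}$ intervals of length $12r\le12\delta^\theta$. Their $\delta^\theta$-neighbourhood therefore has measure $O(\delta^\varepsilon)$. Sum over dyadic $\delta$. It follows that a.e. $x$ satisfies $|x-s|\le m_s^\theta$ for only finitely many non-isolated $s$.

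Combine this with Lemma 6(i) for the sets $A_{k,j}$, noting that $|\Delta X_s|^a\le m_s^\theta$ for small jumps. For a.e. $x\in A\cap I_0$ we obtain:

(P1) for each $k$ there are isolated jump times $s$, with $m=m_s$ arbitrarily small, such that $|s-x|\le m^\theta$ and $|[s-2m,s]\setminus A|\le m/(4k)$.

By (3.2) and Borel–Cantelli, a.e. $x$ also satisfies:

(P2) $m_v^\tau\le|v-x|$ for all jump times $v$ close enough to $x$.

**Step 3: a tree of intervals.** Consider a compact interval $J\subset I_0$, a number $\delta>0$ and an integer $k\ge0$. Call $(J,\delta)$ a *node of level $k$* if its *free set*
$$\{x\in J\cap A:\ |x-v|\ge2(k+1)m_v\text{ for all jump times }v\text{ with }m_v\le\delta\}$$
has measure at least $|J|/2$. There is a node $(J_0,\delta_0)$ of level $0$. Indeed, take $J_0$ in the interior of $I_0$ with $|J_0\cap A|\ge\frac34|J_0|$, and then take $\delta_0$ small, using $\sum m_v<\infty$.

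Fix $\theta'\in(0,\theta)$. Let $(J,\delta)$ be a node of level $k-1$. Let $x$ be a point of its free set that is interior to $J$ and satisfies (P1) and (P2). For $s$ as in (P1), put $m=m_s$, $\ell=m^\theta$ and
$$J'=[s-(1+1/k)m,\ s-m],\qquad\delta'=m^{1+\eta},\qquad B'=[x-4\ell,\ x+4\ell].$$
Then $J'\subset[x-3\ell,x+3\ell]$. We claim that the following hold if $m$ is small enough.

(N1) $(J',\delta')$ is a node of level $k$.

(N2) $|t-v|\ge km_v$ for all $t\in J'$ and all jump times $v\ne s$ with $\delta'<m_v\le\delta$.

(N3) $B'\subset J$, $\ \delta'\le\delta/2$, $\ m\le|J|/k$, and $32\ell/|J|\le\min(|J'|^{\theta'},\ell^{1-1/k})$.

For (N1), note that $|J'|=m/k$ and $|J'\setminus A|\le|J'|/4$. The jump times with $m_v\le\delta'$ that exclude a point of $J'$ from the free set lie in $[s-3m,s]$. By (3.2), they exclude a set of measure at most $4(k+1)C(\delta'+3m\delta'^{\,1-\tau})=o(m)$. This proves (N1).

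For (N2), suppose $|t-v|<km_v$. Since $x$ is in the free set of $(J,\delta)$, we have $|x-v|\ge2km_v$. Hence $km_v<|x-t|\le3\ell$, and so $|x-v|<6\ell$. By (P2) and $\theta/\tau>1-\eta$,
$$m_v\le(6\ell)^{1/\tau}=o(m^{1-\eta}).$$
Therefore $|v-s|\le km_v+2m\le m^{1-\eta}$. This contradicts the isolation of $s$.

Property (N3) is clear for small $m$.

The intervals $B'$ so obtained form a Vitali cover of almost all of the free set. Choose finitely many disjoint ones, of total length at least $|J|/4$. The corresponding nodes $(J',\delta')$ are the children of $(J,\delta)$. Iterate, and let $\mathcal K$ be the compact set of points that lie in a chosen interval of every level.

Let $t\in\mathcal K\setminus\mathcal J$. Let $s_k$ and $\delta_k$ be the jump time and threshold of its node of level $k$. Then
$$m_{s_k}\le s_k-t\le(1+1/k)m_{s_k},$$
and $m_{s_{k+1}}/m_{s_k}\to0$ by (N3). By (N2), every other jump time with $\delta_k<m_v\le\delta_{k-1}$ has $m_v\le|t-v|/k$. As $v\to t$ we have $m_v\to0$, so the corresponding $k$ tends to infinity. Regular variation of $w$ now gives (3.1). Thus $\mathcal K\setminus\mathcal J\subset G_w$.

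**Step 4: dimensions.** Define a probability measure $\pi$ on $\mathcal K$ by dividing the mass of each node among its children in proportion to $|B'|=8\ell$. By (N3),
$$\pi(J')\le32\,\pi(J)\,\ell/|J|\le\min(|J'|^{\theta'},\ \ell^{1-1/k}).\tag{3.3}$$
In particular $\pi$ has no atoms, so $\pi(\mathcal J)=0$.

Let $U$ be an interval with $\pi(U)>0$, and let $J$ be the deepest chosen interval containing $U\cap\mathcal K$. If $|U|\ge|J|$, then $\pi(U)\le C|J|^{\theta'}\le C|U|^{\theta'}$.

Suppose $|U|<|J|$. Since $U$ meets at least two children of $J$, each child that it meets satisfies $|U\cap B'|\ge\ell$. The intervals $B'$ are disjoint, so (3.3) gives
$$\pi(U)\le32\,\pi(J)\,|U|/|J|\le C|J|^{\theta'-1}|U|\le C|U|^{\theta'} .$$
Hence $\dim(G_w\cap I)\ge\theta'$, and $\theta'$ is arbitrarily close to $h\beta(I)$.

Finally, if $t$ lies in a chosen interval $J'$ of level $k$, then $\pi((t-\ell,t+\ell))\le\pi(J')\le\ell^{1-1/k}$. So $\pi$ has upper local dimension at least $1$ on $\mathcal K$. By [9, Proposition 2.3], $\mathcal K\setminus\mathcal J$ has packing dimension $1$. ∎

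## 4. Proofs of Theorems 1 and 2 and Corollary 3

**Proof of Theorem 1.** Put $\bar h=\min(\kappa(I),1/\beta(I))$. By (2.3) and the definition of $\kappa$, the increments of $X-Y$ on $I$ are $O(|s-t|^g)$ for every $g<\kappa(I)$. Together with (2.4), this gives $|X_s-X_t|=O(|s-t|^g)$ for $g<\min(H(t),\bar h)$. Since $h_X\le H$,
$$\min(h_X,\bar h)=\min(H,\bar h)\quad\text{on }I.\tag{4.1}$$

(a) Let $h<\bar h$. Within $I$ we have $E(h)=\{H=h\}$ and $F_w\subset\{H\le h\}$. So (2.5) gives the upper bounds. The set $E(0)\cap I$ contains $\mathcal J\cap I$, which is nonempty by Lemma 6(i).

For $h>0$, we have $G_w\cap I\subset E(h)$. By Proposition 8 it remains to show that $G_w\cap I\subset F_w$. Let $t\in G_w\cap I$, $q\in(h,\bar h)$ and $r=|s-t|$. By Lemma 5, the increment of $X$ between $t$ and $s$ equals the sum of the boundedly many jumps larger than $r^q$, plus $O(r^q)=o(w(r))$.

By (3.1), all these jumps are uniformly $o(w(r))$, with one possible exception when $s>t$. The exception is the jump at the largest $s_k\le s$, whose size is at most $(1+o(1))w(r)$. For $s=s_k$, that jump occurs in the sum and has size $(1+o(1))w(r)$. Hence $t\in F_w$.

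(b) Here $\bar h=1/2$, so (4.1) and Lemma 7 give $h_X=\min(H,1/2)$. By (2.5), the set $\{H<1/2\}\cap I$ is Lebesgue-null. The values of $D$ follow. ∎

**Proof of Theorem 2.** (a) Let $t$ be good, and write $\beta=\beta^*(t)$ and $H=H(t)$. Lemma 6(ii) gives $H\le1/\beta$. We must show $h_X(t)\ge H$, and may assume $H>0$.

For all small intervals $V\ni t$, we have $\beta(V)<1$ if and only if $\beta<1$. So the increments of $Y$ do not depend on $V$. Shrinking $V$ in (2.4) gives
$$|Y_s-Y_t|=O(|s-t|^g)\qquad\text{for all }g<H.\tag{4.2}$$

Let $y$ be the supremum of the $g\in[0,1]$ with $|X_s-X_t|=O(|s-t|^g)$. By (G2) and (2.3),
$$|X^c_s-X^c_t|=O(|s-t|^g)\qquad\text{for all }g<\tfrac12+\chi y .$$
The process $X-Y-X^c$ is Lipschitz near $t$. Hence $y\ge\min(H,1,\frac12+\chi y)$.

The function $\psi(z)=\frac12+\chi\min(z,1)-z$ is concave, positive at $0$ and zero at $1/\beta$. So it is positive on $[0,1/\beta)$. If $y<\min(H,1)$, then $\psi(y)>0$, which contradicts the last inequality. Thus $y\ge\min(H,1)$. This finishes the case $H\le1$.

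Suppose $H>1$. Then $\beta<1$, $y=1$ and $\frac12+\chi=1/\beta\ge H$. For $1<g<H$, (4.2) and the bound on $X^c$ give
$$X_s=X_t+\int_t^sb^0_v\,dv+O(|s-t|^g).$$
In particular $R_s=O(|s-t|)$. By (G3),
$$X_s=X_t+\int_t^sP(v,X_v)\,dv+O(|s-t|^g).$$
Let $\phi$ be the smooth local solution of $\phi'(s)=P(s,\phi(s))$ with $\phi(t)=X_t$. Gronwall's lemma, applied on each side of $t$, gives $|X_s-\phi(s)|=O(|s-t|^g)$. Replacing $\phi$ by a Taylor polynomial shows $h_X(t)\ge g$. Thus $h_X(t)=H$.

By (2.5), the set $\{t\in V:H(t)<1/\beta(V)\}$ is Lebesgue-null for each tame $V$ with rational endpoints. Hence $H(t)=1/\beta^*(t)$ at a.e. good time.

(b) Let $t\in I\setminus N$ satisfy $h\beta^*(t)<1$. Every small interval $V\subset I$ containing $t$ is tame and has $0<h\beta(V)<1$. Off the countable set $N$ we have $h_X=H$. So Proposition 8 and (2.5) give $D(V,h)=h\beta(V)$. This number is at least $h\beta^*(t)$, and it tends to $h\beta^*(t)$ as $V$ shrinks.

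Hence $D(I,h)\ge S(I,h)$. Taking countable subcovers, we also get
$$\dim\{t\in E(h)\cap I\setminus N:\ h\beta^*(t)<1\}\le S(I,h).$$
By (a), $E(h)$ contains no good time with $h\beta^*(t)>1$. This proves (1.2).

The function $\beta^*$ is upper semicontinuous. At a good time $t$, (G1) gives $\beta_s\ge a$ for a.e. $s$ near $t$, for each $a<\beta^*(t)$. So $\beta^*$ is continuous at good times.

Suppose some $t\in L_h$ is not a local minimum of $\beta^*$ on $I\setminus N$. Then continuity gives $S(I,h)=1$, and so $D(I,h)=S(I,h)$. If instead $L_h=\emptyset$ and $h\notin h_X(N)$, the second term in (1.2) is $-\infty$. These two cases cover all non-exceptional $h$.

A real function on a subset of $\mathbb R$ has only countably many local minimum values, since each is its minimum over some rational interval. Finally, a.e. point of $L_h$ lies in $E(h)$ by (a). ∎

**Proof of Corollary 3.** Stop $X$ at the exit times of an exhausting sequence of compact sets. By (1.3), the Blumenthal–Getoor index of $K(y,\cdot)$ is within $\varepsilon$ of $\beta(x)$ for $y\in V$. So $\beta(\cdot)$ equals that index and is continuous.

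After shrinking $V$, the integral $\int(|z|\wedge1)^{(\beta(y)+3\varepsilon)\wedge2}K(y,dz)$ is bounded on $V$, because $\beta(y)+3\varepsilon\ge\beta(x)+2\varepsilon$. Tameness follows by compactness, and the formula for $\beta(I)$ follows from right-continuity of $X$.

At a continuity time, $\beta^*(t)=\beta(X_t)$. Condition (G1) follows from the second part of (1.3), (G2) is trivial, and (G3) is the assumption on $b^0$. ∎

## 5. Degenerate diffusion coefficients

Put $f(h)=\alpha h-1/\alpha$ and $\rho=1-1/\alpha$.

**Proposition 9.** *Let $Z$ be symmetric $\alpha$-stable, $1<\alpha<2$, with any starting point. Let $H$ be its jump exponent and $\mathcal Z=\{t>0:Z_t=0\}$. Almost surely, for every open interval $I$ meeting $\mathcal Z$ and every $h$, the set $\{t\in\mathcal Z\cap I:H(t)=h\}$ has dimension $f(h)$ if $\alpha^{-2}\le h\le\alpha^{-1}$, and is empty otherwise.*

*Proof.* By Lemma 6(ii), $H\le1/\alpha$ everywhere.

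**Upper bound.** Fix $g\in(0,1/\alpha)$ and $\varepsilon>0$, and let $r=2^{-n}$. Consider a window $W=(a,a+2r]$ with $a\ge\varepsilon$. Let $\mathcal N$ be the number of jumps larger than $r^g$ in $W$, and let $\mathcal R$ be the closure of $\{Z_s-Z_a:s\in W\}$. The variable $Z_a$ is independent of $(\mathcal N,\mathcal R)$, and its density is bounded uniformly in $a\ge\varepsilon$. Therefore
$$\mathbb P(W\cap\mathcal Z\ne\emptyset,\ \mathcal N\ge1)\le C\,\mathbb E\big[\mathcal N\,|\mathcal R|\big].$$
Inserting one jump $x$ into the path turns $\mathcal R$ into a subset of $\mathcal R\cup(\mathcal R+x)$. By the Mecke formula for the Poisson measure of jumps, and by scaling,
$$\mathbb E\big[\mathcal N\,|\mathcal R|\big]\le2\,\mathbb E\mathcal N\cdot\mathbb E|\mathcal R|\le Cr^{1-\alpha g}\,r^{1/\alpha}.$$
Here $\mathbb E|\mathcal R|$ is finite because $\alpha>1$.

So the expected number of windows in $[\varepsilon,1/\varepsilon]$ containing both a zero and a jump larger than $r^g$ is $O(r^{-f(g)})$. A zero $t\in(\varepsilon,1/\varepsilon)$ with $H(t)<g$ lies in such windows for infinitely many $n$. Using rational $g$ and $\varepsilon$, we conclude that almost surely, for all $h<1/\alpha$,
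$$\dim\{t\in\mathcal Z:H(t)\le h\}\le f(h),\quad\text{and this set is empty if }f(h)<0.\tag{5.1}$$

**Lower bound.** By the strong Markov property at the first zero, we may assume $Z_0=0$. Let $L$ be the local time at $0$, and $T$ its right-continuous inverse. We use these standard facts [5]:

- $T$ is a $\rho$-stable subordinator, and $L$ is locally Hölder of every order below $\rho$;
- $Z_{T_l}=0$ and $L(T_l)=l$ for all $l$;
- if $I$ meets $\mathcal Z$, then $\{l:T_l\in I\}$ contains an open interval $V$.

Fix a rational $g\in(\alpha^{-2},\alpha^{-1})$, and put $r=2^{-n}$ and $\delta=r^\rho$. Say that the interval $(2i\delta,(2i+1)\delta)$ is *$(g,n)$-marked* if $T_{(2i+1)\delta}-T_{2i\delta}\le r$ and $Z$ has a jump larger than $r^g$ in
$$\big(T_{(2i+1)\delta},\ \ T_{(2i+2)\delta}\wedge(T_{(2i+1)\delta}+r)\big].$$
If $l$ lies in a marked interval, then $T_l$ is within $2r$ of a jump larger than $r^g$.

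By the strong Markov property and scaling, the marks are independent in $i$. Their common probability is $\mathbb P(T_1\le1)\,\mathbb P(\xi\le T_\delta\wedge r)$, where $\xi$ is the time of the first jump larger than $r^g$. The time $\xi$ is exponential with rate $\lambda\asymp r^{-\alpha g}$, and $\lambda r\to0$. Optional stopping gives
$$\mathbb P(\xi\le T_\delta\wedge r)=\lambda\,\mathbb E[\xi\wedge T_\delta\wedge r]\ge\lambda r\big(\mathbb P(T_1\ge1)-\lambda r\big).$$
So each mark has probability at least $C^{-1}r^{1-\alpha g}=C^{-1}\delta^{1-f(g)/\rho}$.

For $0<s<f(g)/\rho$, a given interval of length $\delta^s$ contains no marked interval with probability at most $\exp(-C^{-1}\delta^{s-f(g)/\rho})$. Apply Borel–Cantelli with rational $s$. Almost surely, for all rational $g$ as above, all $s<f(g)/\rho$ and all large $n$,
$$\text{every point of }[0,n]\text{ is within }(\delta/2)^s\text{ of the centre of a }(g,n)\text{-marked interval.}\tag{5.2}$$

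Now let $h\in[\alpha^{-2},\alpha^{-1})$ and $s=f(h)/\rho\in[0,1)$. Choose rationals $g_k\downarrow h$ with $g_k>h$. Choose $n_k\uparrow\infty$ so that (5.2) holds for $(g_k,n_k,s)$ and the marked intervals are $1/k$-dense in $[0,k]$. Let $G$ be the set of $l$ that lie in a $(g_k,n_k)$-marked interval for infinitely many $k$. Then $H(T_l)\le h$ for all $l\in G$.

We claim that $\mathcal H^s(G\cap V)>0$. For $s=0$, this follows from Baire's theorem. For $0<s<1$, it follows from (5.2) and the mass transference principle [4]. That principle states that if $r_i\to0$ and $\limsup B(x_i,r_i^s)$ has full measure in an interval $V$, then $\mathcal H^s(V\cap\limsup B(x_i,r_i))=\infty$. For $h=1/\alpha$, the same conclusions hold with $s=1$ and $G=(0,\infty)$.

By (5.1) and the Hölder continuity of $L$, the set $\{l>0:H(T_l)<h\}$ is a countable union of sets of dimension less than $s$. It is empty if $s=0$. Hence $L(\{t\in\mathcal Z\cap I:H(t)=h\})$ has positive $\mathcal H^s$-measure. Hölder continuity of $L$ then gives the lower bound $\rho s=f(h)$. ∎

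**Proof of Theorem 4.** All bounded intervals are tame, with $\beta_t=\alpha$. Theorem 1(a) gives the case $h<1/2$.

At a continuity time with $\sigma(X_t)\ne0$, Theorem 1(b) gives $h_X(t)=\min(H(t),1/2)$. A continuity time with $\sigma(X_t)=0$ is good, because $\sigma$ is locally Lipschitz and $\chi=1-\alpha/2\le1$. There Theorem 2(a) gives $h_X(t)=H(t)$. Thus for $h>1/2$,
$$E(h)=\bigcup_{x:\ \sigma(x)=0}\{t>0:X_t=x,\ H(t)=h\}.\tag{5.3}$$

Fix a zero $x$ of $\sigma$. The process $\psi_t=\sigma(X_{t-})/(X_{t-}-x)$, with $0/0=0$, is predictable and locally bounded. Let $\mathcal E$ be the stochastic exponential of $\int\psi\,dB$, which is continuous and positive. By Itô's formula,
$$\frac{X_t-x}{\mathcal E_t}=x_0-x+\int_0^t\frac{\varphi(X_{s-})}{\mathcal E_s}\,dZ_s .$$
By the time-change theorem for symmetric stable integrals [14, 16], the right side equals $Z'_{\tau(t)}$. Here $Z'$ is a symmetric $\alpha$-stable process started at $x_0-x$, possibly on an enlarged space, and
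$$\tau(t)=\int_0^t|\varphi(X_{s-})/\mathcal E_s|^\alpha\,ds .$$

The map $\tau$ is locally bi-Lipschitz, and $\Delta X_t=\mathcal E_t\,\Delta Z'_{\tau(t)}$. So $X_t=x$ exactly when $Z'_{\tau(t)}=0$, and $\tau$ preserves jump exponents and dimensions. Proposition 9 and (5.3) give the result for $h>1/2$.

Finally, the zero set of $Z'$ is Lebesgue-null, so $\sigma(X_t)\ne0$ for a.e. $t$. By (2.5), $H\ge1/\alpha$ a.e. Hence $h_X=1/2$ a.e., and $D(I,1/2)=1$. ∎

## 6. Sharpness

**The drift exponent $1/\beta-1$ cannot be lowered.** Let $0<\beta<1$, and let $\vartheta\in(0,1/\beta-1)$ be a non-integer. For large $C_0$, the function
$$\Psi(y)=C_0y+\sum_{j\ge0}2^{-j(1+\vartheta)}\sin(2^jy)$$
is a bi-Lipschitz diffeomorphism of class $C^{1+\vartheta}$. It is classical that such a Weierstrass function has Hölder exponent $1+\vartheta$ at every point.

Let $Z$ be a $\beta$-stable subordinator, and put $X_t=\Psi(t+Z_t)$. This is a Markov process with $c=0$ and $\bar K(x,u)\asymp u^{-\beta}$. Its true drift $\Psi'\circ\Psi^{-1}$ is of class $C^\vartheta$. By (2.4) and (2.5) applied to $Z$, at a.e. $t$ we have
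$$X_s=\Psi(s+Z_t)+O(|s-t|^g)\qquad\text{for all }g<1/\beta .$$
So $h_X=1+\vartheta$ a.e., and $D(I,1+\vartheta)=1$. The formula of Theorem 2 would give $(1+\vartheta)\beta<1$.

**The second term in (1.2) can take any value in $[0,1]$.** Let $A\subset I=(0,1)$ be nonempty and compact. Let $X$ be the real process with independent increments given by
$$b=c=0,\qquad K_t(dx)=|x|^{-1-\beta_t}dx,\qquad\beta_t=1+\tfrac12\min(1,\operatorname{dist}(t,A)).$$
All continuity times are good, $S(I,1)=-\infty$, and $E(1)\subset A$.

For fixed $t\in A$ and $g<1$, the probability of a jump larger than $r^g$ within distance $r$ of $t$ is $O(r^{1-g})$. By Borel–Cantelli and Theorem 2(a), $t\in E(1)$ almost surely. Fubini's theorem, applied to Frostman measures on $A$ (see [7]), gives $D(I,1)=\dim A$ almost surely.
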